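\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thms}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\kk}{\Bbbk}
\newcommand{\al}{\alpha}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Er}{\mathcal{E}}

\title{The Witt and Ermolaev maximal subalgebras\\ of $E_8$ and $F_4$ in low characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reconsider the two new maximal subalgebras which Purslow identifies by name in the abstract of his thesis. These are the $p$-closure of the Witt algebra $W(1;2)$ in $E_8$ for $p=5$, and the Ermolaev algebra in $F_4$ for $p=3$. The existing proofs depend on calculations in GAP, and we replace them by arguments which can be checked by hand.

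For $E_8$ we obtain the Witt algebra from one identity satisfied by a cyclic element. Maximality then becomes a question about a space of dimension ten. We prove uniqueness among the embeddings which send $\partial$ into the orbit $E_8(a_1)$.

For $F_4$ we write down a Lagrangian subalgebra directly. We identify it without a recognition theorem, and its maximality follows at once.
\end{abstract}

\section{Introduction}

The maximal subalgebras of the complex exceptional Lie algebras go back to Dynkin \cite{Dyn52}. In good characteristic they were determined by Premet and Stewart \cite{PS19}, following \cite{HS16,Pre17}. Purslow's thesis \cite{Pur18} shows that bad characteristic brings further examples. Our purpose is to give simpler proofs for two of these, the subjects of Theorems 2 and 3 in its overview.

\subsection{Notation}

Let $\kk$ be algebraically closed of characteristic $p$, and let $G$ be simple of type $E_8$ with $p=5$, or of type $F_4$ with $p=3$. Then $\g=\mathrm{Lie}(G)$ is simple. We fix a maximal torus $T$ and a Chevalley basis $e_\al$, $f_\al=e_{-\al}$, $h_i$. Simple roots are numbered as in \cite{Bou02}, a root $\sum n_i\al_i$ is written $n_1n_2\ldots$, and $\theta$ is the highest root.

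There is a non-degenerate invariant symmetric form $\kappa$ on $\g$ with $\kappa(e_\al,f_\al)=1$ for long roots and $2$ for short roots \cite{CP13}. Orthogonal complements refer to $\kappa$. We write $\g_x$ for the centraliser of $x$, $L_{[p]}$ for the $p$-closure of $L$, and $\g(\mu,i)$ for the weight spaces of a cocharacter $\mu$.

\subsection{Two modular Lie algebras}

Our reference is \cite[\S\S4.2, 4.4 and 7.1]{Str04}. For $p=5$, the Witt algebra $W(1;2)$ has a basis $\partial=u_{-1},u_0,\ldots,u_{23}$ with
\begin{equation}\label{witt}
[u_i,u_j]=\Bigl(\tbinom{i+j+1}{j}-\tbinom{i+j+1}{i}\Bigr)u_{i+j},
\end{equation}
where $u_m=0$ outside this range. It is simple, and its derivation algebra has dimension $26$. We shall use the special cases
\begin{equation}\label{rels}
[u_1,u_2]=2u_3,\quad [u_2,u_3]=0,\quad [u_2,u_4]=-[u_1,[u_1,u_4]],\quad [u_i,u_{23-i}]=\pm2u_{23}
\end{equation}
for $1\le i\le22$. The span of $u_1,\ldots,u_{23}$ is generated by $u_1,u_2,u_4$. Indeed, any other $u_m$ is a multiple of $[u_2,u_{m-2}]$ if $m\equiv2$, of $[u_4,u_{m-4}]$ if $m\equiv4\pmod 5$, and of $[u_1,u_{m-1}]$ otherwise.

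For $p=3$, let $\mathcal O=\kk[x_1,x_2]/(x_1^3,x_2^3)$, and let $\mathcal O'$ be the span of the monomials other than $x_1^2x_2^2$. The Ermolaev algebra $\Er=\mathrm{Er}(1;1)^{(1)}$ is $\operatorname{Der}\mathcal O\oplus\mathcal O'$, where for $D\in\operatorname{Der}\mathcal O$ and $u,v\in\mathcal O'$
\[
[D,u]=D(u)+\operatorname{div}(D)u,\qquad
[u,v]=(u\partial_2v-v\partial_2u)\partial_1+(v\partial_1u-u\partial_1v)\partial_2.
\]
It is simple of dimension $26$. We grade it by giving $u$ and $u\partial_i$ degree $m-1$ when $u$ is a monomial of degree $m$. Then $\Er_{-1},\ldots,\Er_3$ have dimensions $3,6,9,6,2$.

\subsection{Nilpotent elements}

We quote three results, all for use in $E_8$. The second and third are needed only for uniqueness.

\begin{thm}[\cite{Kem78}]\label{kempf}
Let $x\in\g$ be non-zero and nilpotent. The stabiliser of the line $\kk x$ lies in a parabolic subgroup of $G$, each maximal torus of which has a cocharacter $\mu$ with $x\in\g(\mu,{>}0)$.
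\end{thm}

\begin{thm}[\cite{HS85}, and the tables of \cite{VIG05,Ste16}]\label{orbits}
Let $G$ have type $E_8$ with $p=5$, and let $u\in\g$ be non-zero and nilpotent. Then $u\in\g(\mu,2)$ for a cocharacter $\mu$ given by the weighted Dynkin diagram of its orbit, and
\[\dim\g_u=\dim\g(\mu,0)+\dim\g(\mu,1)\]
apart from two orbits. For the regular orbit $\dim\g_u=10$. For $A_4+A_3$ we have $\dim\g_u=50$, while $\dim\g(\mu,2)=21$ and $\dim\g(\mu,3)=20$.
\end{thm}

\begin{lem}[{\cite[Lemma 2.2]{Pre17}}]\label{premet}
Let $H$ be a connected reductive group in good characteristic, with simply connected derived group and a non-degenerate invariant form on $\mathrm{Lie}(H)$. A subalgebra of $\mathrm{Lie}(H)$ whose derived algebra consists of nilpotent elements lies in a Borel subalgebra.
\end{lem}

This lemma applies to every proper Levi subgroup of $E_8$ when $p=5$.

\subsection{Overview of results}

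In Section \ref{e8} we prove the following.

\begin{thms}\label{mainE8}
Suppose $p=5$ and $G$ has type $E_8$. Let $L$ be generated by $f=f_\theta$ and
\[e=e_{\al_1}+e_{\al_2}+e_{\al_2+\al_4}+e_{\al_3+\al_4}+e_{\al_5}+e_{\al_6}+e_{\al_7}+e_{\al_8}.\]
\begin{enumerate}
\item[(a)] There is an isomorphism $W(1;2)\to L$ sending $\partial$ to $e$.
\item[(b)] $L_{[p]}$ is a maximal subalgebra of $\g$, of dimension $26$.
\item[(c)] If an embedding $W(1;2)\to\g$ sends $\partial$ into the orbit of $e$, then its image is $G$-conjugate to $L$, and so has $p$-closure conjugate to $L_{[p]}$.
\end{enumerate}
\end{thms}

Part (c) is uniqueness in the form treated by the proof of this theorem in \cite{Pur18}, which fixes $\partial=e$. A separate, later theorem of the thesis asserts conjugacy with no condition on $\partial$. We do not prove that stronger assertion. Nor do we consider its other results, such as those on $G_2$ or on characteristic two.

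In \cite{Pur18}, GAP supplies the multiplication table of $L$, shows that nine enlargements of $L$ generate $\g$, and handles the polynomial equations for uniqueness. We work instead with $e+f$, a cyclic element in the sense of \cite{Kos59,Spr74,EKV13}. The analogous pair of generators for $W(1;1)$ appears in \cite{Pre85,HS16}, and the reduction to graded overalgebras is already in \cite{Pur18}. Parts (a) and (b) use no tables of nilpotent orbits.

In Section \ref{f4} we prove the second theorem, in full.

\begin{thms}\label{mainF4}
Suppose $p=3$ and $G$ has type $F_4$. The elements $e=e_{1000}+e_{0100}+e_{0001}+e_{0120}$ and $f=f_{1232}$ generate a maximal subalgebra of $\g$ isomorphic to $\mathrm{Er}(1;1)^{(1)}$.
\end{thms}

This first appeared in \cite{Pur16}, where the discovery of a $26$-dimensional maximal subalgebra is credited to Kubiesa. Purslow computes the dimension, simplicity, grading and normaliser in GAP, and then applies Kuznetsov's classification \cite{Kuz89}. We borrow his grading, and his observation that the subalgebra equals its orthogonal complement. Taking this as the starting point removes the need for both the computer and the classification.

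\section{The Witt algebra in $E_8$ over fields of characteristic five}\label{e8}

Grade $\g$ by giving $\al_4$ degree $0$ and the other simple roots degree $1$. Let $\tau$ be the corresponding cocharacter and $G_0$ its centraliser. The spaces $\g_0,\g_1,\g_2$ have dimensions $10,10,9$. Since $\theta=23465432$, the lowest component is $\g_{-23}=\kk f$.

Write $e_i,f_i$ for the simple root vectors, and put $e_{4i}=[e_4,e_i]$ and $f_{4i}=[f_i,f_4]$ for $i=2,3,5$. Under the derived group $SL(2)$ of $G_0$, the space $\g_1$ is the sum of the four lines $\kk e_1,\kk e_6,\kk e_7,\kk e_8$ and three copies $\kk e_i+\kk e_{4i}$ of the natural module $\kk^2$. An element of $\g_1$ therefore consists of four scalars and three vectors. Call it \emph{generic} if the scalars are non-zero and the vectors are pairwise independent.

The centre of $G_0$ scales the seven summands independently, and $SL(2)$ is $3$-transitive on lines. Hence the generic elements form one $G_0$-orbit. The element $e$ of Theorem \ref{mainE8} is generic and $G_0$ preserves $\kk f$, so from now on we may take
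\begin{equation}\label{e}
e=e_1+e_2+e_3+e_5+e_6+e_8+(2e_{42}+e_{43}+3e_{45}+e_7).
\end{equation}

\subsection{The cyclic element}

\begin{lem}\label{low}
The map $\ad e:\g_i\to\g_{i+1}$ is injective for $i=-2,-1,0$. For $i=1$ its kernel is $\kk e$.
\end{lem}

\begin{proof}
Let $v_2,v_3,v_5$ be the vectors of $e$. If $y\in\g_0$ kills $e$, then its $\fsl(2)$-part has three eigenlines and so vanishes. Its central part then vanishes as well.

Suppose $z\in\g_1$ has scalars $z_i$ and vectors $y_i$. The equation $[e,z]=0$ reads
\[z_6=z_7=z_8,\qquad y_3=z_1v_3,\qquad y_5=z_6v_5,\qquad y_i\wedge v_j=v_i\wedge y_j\quad(i\ne j).\]
Subtracting $z_6e$, we may assume $z_6=0$, so $y_5=0$. Now $y_3\wedge v_5=0$ gives $z_1=0$ and $y_3=0$. Finally $y_2\wedge v_3=y_2\wedge v_5=0$ gives $z=0$.

By dimensions the map is onto for $i=0,1$. Duality gives the cases $i=-1,-2$.
\end{proof}

\begin{lem}\label{cyclic}
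After rescaling $f$, the element $x=e+f$ satisfies $x^{[25]}=x$, and $(\ad e)^{24}f=e$.
\end{lem}

\begin{proof}
Let $\sigma=\tau(\zeta)$, where $\zeta\in\kk^*$ has order $24$. The $\zeta$-eigenspace of $\sigma$ is $\g_1+\kk f$. It contains $x$, and hence $x^{[25]}$. Write $x^{[25]}=z+\lambda f$ with $z\in\g_1$. This commutes with $x$, so $[e,z]=0$ and $[z-\lambda e,f]=0$. As $[e,f]\ne0$, Lemma \ref{low} gives $x^{[25]}=\lambda x$.

Suppose $\lambda=0$, so that $x$ is nilpotent. The parabolic subgroup of Theorem \ref{kempf} contains $\sigma$, and therefore contains a maximal torus of $C_G(\sigma)^\circ=G_0$. Conjugating in $G_0$, we obtain a generic $e'$ and a cocharacter $\mu$ of $T$, non-negative on $\al_4$, with $e'+f\in\g(\mu,{>}0)$. At most one of $e_2,e_3,e_5$ is missing from $e'$. So for some $j\in\{2,3,5\}$, the cocharacter $\mu$ is positive on $\al_j+\al_4$ and on every $\al_i$ with $i\ne4,j$. Writing $\theta=\sum n_i\al_i$, we have
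\[\theta=\sum_{i\ne4,j}n_i\al_i+n_j(\al_j+\al_4)+(6-n_j)\al_4.\]
Thus $\mu$ is positive on both $\theta$ and $-\theta$, which is absurd.

We conclude that $\lambda\neq0$. Applying $\tau(\kk^*)$ gives $(e+tf)^{[25]}=\lambda t(e+tf)$ for all $t$, so we can rescale $f$ to make $\lambda=1$. The coefficient of $t$ in $(\ad e+t\ad f)^{25}$ is
\[\sum_{i=0}^{24}(\ad e)^i(\ad f)(\ad e)^{24-i}=\ad\bigl((\ad e)^{24}f\bigr),\]
since $\binom{24}{i}=(-1)^i$ in $\kk$. This gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainE8}(a)]
Put $u_i=(\ad e)^{23-i}f\in\g_{-i}$ for $-1\le i\le23$. These are non-zero, and $u_{-1}=e$. Their span is stable under $\ad e$. It is stable under $\ad f$ because $[f,e]=-u_{22}$ and $[f,\g_{\le0}]\subseteq\kk f$. Hence it equals $L$.

By degrees, $[u_i,u_j]=c_{ij}u_{i+j}$ for some scalars. For $i,j\ge0$ we have $c_{-1,j}=1$ and $c_{i,-1}=-1$. If also $i+j\le23$, applying $\ad e$ gives $c_{ij}=c_{i-1,j}+c_{i,j-1}$. The coefficients in \eqref{witt} satisfy the same recursion.
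\end{proof}

\begin{lem}\label{norm}
The centraliser of $L$ is zero, $\ad e$ is injective on $\g_{\le0}$, and $N_\g(L)=L_{[p]}=L+\kk e^{[5]}$ has dimension $26$.
\end{lem}

\begin{proof}
By Lemma \ref{cyclic} we have $\g=\g_x\oplus[x,\g]$, with $(\ad x)^{24}=1$ on $[x,\g]$. Both summands are graded modulo $24$, and $\ad x$ permutes the components of $[x,\g]$ cyclically. Lemma \ref{low} gives $\g_x\cap\g_0=0$. So $\g_0\subseteq[x,\g]$ and $\dim\g_x=248-24\cdot10=8$. As $x$ is semisimple, $\g_x$ is the Lie algebra of a maximal torus.

Homogeneous elements of non-zero degree are nilpotent, so no non-zero homogeneous element commutes with both $e$ and $f$. Since $[f,\g_{<0}]=0$, the first two claims follow. Thus $N_\g(L)$ embeds in $\operatorname{Der}L$, which has dimension $26$. It contains $L_{[p]}$, and $0\ne e^{[5]}\in\g_5$ lies outside $L$.
\end{proof}

\subsection{Maximality of the $p$-closure}

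The lowest homogeneous components of the elements of a subalgebra span a graded subalgebra of the same dimension. For Theorem \ref{mainE8}(b) it is therefore enough to show that a \emph{graded} subalgebra $M\supseteq L$ either equals $\g$ or lies in $L_{[p]}$. Fix such an $M$.

\begin{lem}\label{sat}
Let $y\in\g_0$.
\begin{enumerate}
\item[(i)] If $[e,y]\in M$, then $y\in M$.
\item[(ii)] If $y\in M$ and $M_{23}=0$, then $y\in[e,M_{-1}]$.
\item[(iii)] If $\dim M_0=1$, then $M\subseteq L_{[p]}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $y=(\ad x)^{24}y$. This gives (i), since $[x,y]\in[e,y]+\kk f$. It gives (ii), since then $(\ad x)^{23}y\in M_{-1}+M_{23}=M_{-1}$. In (iii), $[x,M]$ has dimension $24$ and equals $[x,L]$. So $M=(M\cap\g_x)+[x,L]$ normalises $L=\kk x+[x,M]$, and Lemma \ref{norm} applies.
\end{proof}

We need $u_1$ and $u_2$ explicitly. Let $I=\{1,2,3,5,6,8\}$, a diagram of type $2A_2+2A_1$. Its Cartan matrix is invertible in $\kk$. Put
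\[\fa=\operatorname{span}\{f_i:i\in I\},\qquad \fc=\fa^\perp\cap\g_1=\operatorname{span}\{e_{42},e_{43},e_{45},e_7\},\]
and write $(a,b,c,d)$ for $ae_{42}+be_{43}+ce_{45}+de_7$. Note that $[e_4,\fa]=0$. For $z=\sum z_if_i\in\fa$ we have
\begin{equation}\label{ez}
[e,z]=h_z+(2z_2+z_3+3z_5)e_4,\qquad\text{where } h_z=\textstyle\sum z_ih_i.
\end{equation}
Now define
\begin{align*}
F&=f_1+3f_2+f_3+f_5+f_6+3f_8,\\
F'&=[f_{43},f_1+f_2]+[f_{45},4f_2+3f_3+3f_6]+[f_7,2f_6+3f_8].
\end{align*}
If $\al+\beta$ is a root, then $\ad e_\beta$ and $\ad e_\al$ send $[f_\beta,f_\al]$ to $f_\al$ and $-f_\beta$ respectively. Also $[f_{4i},f_j]=[f_{4j},f_i]$ for $i,j\in\{2,3,5\}$. These rules give $[\sum_{i\in I}e_i,F']=0$, and for $n=(a,b,c,d)$ we find
\begin{align}
[n,F]&=(3a+b+c)e_4,\label{nF}\\
[n,F']&=bf_1+(b+4c)f_2+(a+3c)f_3+(4a+3b)f_5+(3c+2d)f_6+3df_8.\label{nFF}
\end{align}
Substituting \eqref{e} gives $[e,F']=F$, $[e,F]=h_F$ and $[h_F,e]=e$. By Lemma \ref{low},
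\[u_0=-h_F,\qquad u_1=-F,\qquad u_2=-F'.\]

For $S\subseteq I$, let $F_S$ be the part of $F$ supported on $S$, and put $h_S=h_{F_S}$.

\begin{lem}\label{classes}
There is a partition of $I$ into classes $S$ such that the $F_S$ form a basis of $M\cap\fa$. Each function $i\mapsto\al_i(h_S)$ is constant on every class.
\end{lem}

\begin{proof}
By \eqref{ez}, $M\cap\fa$ is stable under $h_z$ for all $z\in M\cap\fa$. Put $i,j$ in the same class when $\al_i$ and $\al_j$ agree on all these $h_z$. The $F_S$ are the weight components of $F$, so they lie in $M$. As the Cartan matrix is invertible, the number of classes is at least $\dim(M\cap\fa)$.
\end{proof}

\begin{prop}\label{top}
If $M_{23}\ne0$, then $M=\g$.
\end{prop}

\begin{proof}
We move along the Dynkin diagram, using that $M$ is a sum of weight spaces for each $h_i$ it contains. Since $e_\theta\in M$, we have $[[e_\theta,f],F]\in\kk^*f_8\cap M$. So $h_8=[e,f_8]\in M$, and splitting $e$ under $h_8$ gives $e_7\in M$. Next $[e_7,F']=2f_6+3f_8$ gives $f_6,h_6\in M$. Splitting $e$ and $F$ under $h_6$, we see that $e_6$, $e_5+3e_{45}$ and $f_5$ lie in $M$. Now
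\[[[e,f_5],e]=[h_5+3e_4,e]=2(e_5+3e_{45})-e_6+(1,2,0,0).\]
So $(1,2,0,0)\in M$, and \eqref{nFF} gives $2f_1+2f_2+f_3\in M$. Its coefficients are $2,4,1$ times those of $F$. Thus $1,2,3$ lie in different classes, and $\fa\subseteq M$.

It follows that $e_4=[[e,f_2],[e,f_3]]\in M$, and so $h_i\in M$ for all $i\in I$. The ten root vectors in \eqref{e} have distinct weights for these $h_i$, whence $\g_1\subseteq M$. By Lemma \ref{sat}(i), $M$ contains $\g_0$. It therefore contains every $e_i$ as well as the lowest root vector $f$, and these generate $\g$.
\end{proof}

\begin{prop}\label{notop}
If $M_{23}=0$, then $M\subseteq L_{[p]}$.
\end{prop}

\begin{proof}
\emph{The classes.} The $L$-module $M^\perp$ contains $f$, and hence $e$. So $\kappa(F_S,e)=0$, which says that the coefficients of each $F_S$ sum to zero. If there is more than one class, then each consists of one of $2,8$ and two of $1,3,5,6$. The value $\al_i(h_S)$ is $1$ on the first of these, but would be $2$ on the other two if they were not adjacent. The possible partitions are therefore
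\[I,\qquad \{1,2,3\}\cup\{5,6,8\},\qquad\{2,5,6\}\cup\{1,3,8\}.\]
In each case, every $z\in M\cap\fa$ satisfies
\begin{equation}\label{shape}
z_1=z_3,\qquad z_5=z_6,\qquad z_8\in\{3z_1,3z_6\}.
\end{equation}

\emph{The intersection $M\cap\fc$ is zero.} Suppose $0\ne n=(a,b,c,d)\in M$. By \eqref{nFF} and \eqref{shape} we have $b=a+3c$ and $4a+3b=3c+2d$. The first equation fails for $[e_4,e]=(1,1,1,0)$, so $e_4\notin M$. Hence \eqref{nF} gives $3a+b+c=0$. These three equations make $n$ a multiple of $(2,1,3,1)=[\omega,e]$, where
\[\omega=14h_1+21h_2+28h_3+42h_4+34h_5+26h_6+18h_7+9h_8\]
is the sum of the fourth and seventh fundamental coweights.

By Lemma \ref{sat}, $\omega\in M$ and $\omega=[e,y]$ for some $y\in M_{-1}$. The coefficients of $f_1,f_6,f_8$ in $y$ are those of $h_1,h_6,h_8$ in $\omega$, namely $4,1,4$. The element $y+[\omega,y]$ lies in $M\cap\fa$ and has the same three coefficients. This contradicts \eqref{shape}.

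\emph{There is only one class.} Otherwise, let $S$ be the class containing $2$, and put $D=\ad[e,F_S]$. Then $D$ preserves $\fc$, and acts diagonally on $\g_1/\fc$ with eigenvalues $0$ and $1$. So $D^2e-De\in M\cap\fc=0$. If $S=\{2,5,6\}$, this is impossible because $De_7=-e_7$. If $S=\{1,2,3\}$, then $D=\ad(h_1+3h_2+h_3+2e_4)$ acts by
\[e_2+2e_{42}\mapsto e_2+e_{42}\mapsto e_2+4e_{42},\]
and again $D^2e\neq De$.

Thus $M\cap\fa=\kk F$. Finally, $(\ad F)^2$ maps $\g_1$ into $\fa$ with kernel $\fc$, by \eqref{nF} and the invertibility of the Cartan matrix. Hence $\dim M_0\le\dim M_1\le1$, and Lemma \ref{sat}(iii) applies.
\end{proof}

Propositions \ref{top} and \ref{notop} prove Theorem \ref{mainE8}(b).

\subsection{Uniqueness}

Let $W\subseteq\g$ have a basis $w_{-1}=e,w_0,\ldots,w_{23}$ satisfying \eqref{witt}, and let $W_+$ be the span of $w_1,\ldots,w_{23}$. Since $\ad e$ is injective on $\g_{\le0}$, induction on $i$ gives
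\begin{equation}\label{lead}
w_i\in u_i+\g_{>-i}\qquad(-1\le i\le23).
\end{equation}
From here on we use only \eqref{lead}. We are thus free to conjugate $W$ by the unipotent subgroup $U$ generated by the root subgroups of positive degree.

The lowest component of an element centralising $W$ centralises $L$, so $W$ has zero centraliser. Hence $p$-th powers of elements of $W$ are determined by their action on $W$. In particular $w_0^{[5]}=w_0$, and $W_+$ consists of nilpotent elements.

\begin{lem}\label{borel}
The subalgebra $\kk w_0+W_+$ lies in a Borel subalgebra $\fb$.
\end{lem}

\begin{proof}
Apply Theorem \ref{orbits} to $u=w_{23}$. As $W_+\subseteq\g_u$, this element is not regular.

Suppose $u$ has type $A_4+A_3$. Since $\ad u$ raises weights by $2$, the space $\g_u\cap\g(\mu,{\ge}2)$ has dimension at least $21+20$. So $J=W_+\cap\g(\mu,{\ge}2)$ has dimension at least $23-9=14$. Now $[J,J]\subseteq\g(\mu,{\ge}4)$, so there is a linear form $\xi$ which vanishes on $[J,J]$ but not on $u$. By \eqref{rels}, the matrix $\xi([w_i,w_j])$, $1\le i,j\le22$, is anti-triangular and invertible. An isotropic subspace of $W_+$ for the form $\xi([\cdot,\cdot])$ therefore has dimension at most $12$. This is a contradiction.

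For the other orbits, $\g_u\cap\g(\mu,{\ge}0)$ already has dimension at least $\dim\g(\mu,0)+\dim\g(\mu,1)$, so $\g_u\subseteq\g(\mu,{\ge}0)$. As $w_0$ and $\mathrm{Lie}(\mu(\kk^*))$ both scale $u$, this parabolic subalgebra contains $w_0$ too. Apply Lemma \ref{premet} to its Levi quotient.
\end{proof}

Any two parabolic subgroups share a maximal torus. After conjugating by $U$, we may therefore assume that the Borel subgroup of $\fb$ contains a maximal torus of $G_0$. In particular $\fb$ is graded. Consider the roots
\[\beta=01121000,\qquad\beta'=00011110,\qquad\gamma=01121110,\]
of degrees $3,3,5$.

\begin{lem}\label{small}
We have $\fb\cap\g_{>0}\subseteq\fc+\kk e_\beta+\kk e_{\beta'}+\kk e_\gamma$.
\end{lem}

\begin{proof}
By \eqref{lead}, $\fb$ contains $F$ and $F'$. It also contains their weight components for the centre of $G_0$. These span $\fa$ and seven of the nine root spaces in $\g_{-2}$, and the other two are spanned by $[f_1,f_3]$ and $[f_5,f_6]$. So the nilradical $\fb^\perp$ contains $\fa+\g_{-2}$. Hence $\fb_1\subseteq\fc$ and $\fb_2=0$.

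The even part of $\g$ is simple of type $D_8$, with simple roots of degrees $0$ and $2$. The odd part is its half-spin module. Both are irreducible, so only their lowest components contain non-zero vectors killed by $\g_{-2}$. Thus for $k>0$,
\begin{equation}\label{descent}
\fb_k\ne0\quad\text{implies}\quad 0\ne[\g_{-2},\fb_k]\subseteq\fb_{k-2}.
\end{equation}
It follows that $\fb_k=0$ for even $k>0$, and so $[\fa,\fb_k]=0$ for odd $k\ge3$.

The roots of degree $3$, $5$ or $7$ from which no $\al_i$ with $i\in I$ can be subtracted are $\beta,\beta',\gamma$ and $11232100$. This bounds $\fb_3$ and $\fb_5$ as claimed. The last root does not involve $\al_7$, whereas $\gamma$ does, so \eqref{descent} gives $\fb_7=0$. The higher components vanish by \eqref{descent} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainE8}(c)]
The element $u_0$ acts invertibly on $\fb_1$ and $\fb_3$. Conjugating by root subgroups of $\fb$ in these degrees, we may assume $w_0-u_0\in\fb_5$. This difference is nilpotent and commutes with $u_0$. As $w_0$ and $u_0$ are toral, $w_0=u_0$.

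Each $w_i$ now involves only degrees congruent to $-i$ modulo $5$. So Lemma \ref{small} gives
\[w_1=u_1,\qquad w_2=u_2+ae_\beta+be_{\beta'},\qquad w_4=u_4+n\]
with $a,b\in\kk$ and $n\in\fc$.

The element $e_\gamma$ commutes with $u_0$, $\fa$, $\fc$, $e_\beta$ and $e_{\beta'}$. In particular $[e_\gamma,u_4]\in\fa^\perp\cap\g_1=\fc$. Moreover $[e_\gamma,F']\in\kk^*e_\beta+\kk e_{\beta'}$, the first term coming from $[f_7,f_6]$. Conjugating by the root subgroup of $\gamma$, we may therefore keep the form above and assume $a=0$.

We now apply \eqref{rels}. The first relation gives $w_3=u_3$, and the second gives $b[e_{\beta'},u_3]=0$. But $u_3=\frac12[F,F']$ involves $[f_5,[f_7,f_6]]$, so $[e_{\beta'},u_3]$ involves $e_4$. Hence $b=0$. The third relation gives $[u_2,n]=-(\ad F)^2n=0$, and so $n=0$ by \eqref{nFF}. As $u_1,u_2,u_4$ generate, $w_i=u_i$ for all $i\ge0$.

Finally, $y=w_{-1}-e\in\g_{\ge2}$ commutes with $u_1,\ldots,u_{23}$. The $L$-submodule it generates thus lies in $\g_{\ge2}$, and is killed by $f$ for degree reasons. Since $L$ is simple, $y$ centralises $L$. So $y=0$ and $W=L$.
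\end{proof}

\section{The Ermolaev algebra in $F_4$ over fields of characteristic three}\label{f4}

Now let $p=3$ and $G$ have type $F_4$. Give the root $n_1n_2n_3n_4$ the degree $n_3-n_1-n_2-n_4$. Then $\g_{-3},\ldots,\g_3$ have dimensions $2,6,12,12,12,6,2$. The roots of degree zero are $\pm1120$, which are long, and $\pm0110,\pm0011,\pm0121$, which are short. So the derived group of the Levi subgroup is $SL(V)\times SL(B)$, with $\dim V=2$ and $\dim B=3$.

The module $\g_{-1}$ has the same weights as the irreducible module $V\otimes S^2B$, and we identify the two. Take weight bases $a,b$ of $V$ and $a,c,b$ of $B$, so that $B=V\oplus\kk c$. The monomials are root vectors, for the following roots.
\[
\begin{array}{c|cccccc}
 & a^2&ac&c^2&ab&bc&b^2\\\hline
a\otimes{}&-0120&-0010&0100&0001&0111&0122\\
b\otimes{}&1000&1110&1220&1121&1231&1242
\end{array}
\]
On $\fsl(V)\oplus\fsl(B)$ the form $\kappa$ is $\tr_V+2\tr_B$, where $\tr_V$ and $\tr_B$ are the trace forms.

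\subsection{A Lagrangian subalgebra}

Let $\langle\ ,\,\rangle$ be the alternating form on $V$ with $\langle a,b\rangle=1$. For $v\in V$, define $X_v\in\fsl(B)$ by $X_vc=v$ and $X_vw=\langle v,w\rangle c$ for $w\in V$. The commutator $[X_v,X_w]$ acts as $-\langle v,w\rangle$ on $V$ and as $2\langle v,w\rangle$ on $c$. Since $p=3$, it is a scalar. Let $\fs$ be the diagonal copy of $\fsl(V)$ in $\fsl(V)\oplus\fsl(B)$. Then
\[K_0=\fs\oplus X_V\oplus\kk1_B\]
is a subalgebra of dimension $6$.

Let $s=a\otimes b-b\otimes a\in V\otimes B$. Then $\fs$ kills $s$, and $X_vs=v\otimes c$. In $\g_{-1}$ put
\[C=sc,\qquad A_v=v\otimes c^2+sv\quad(v\in V),\]
and let $K_{-1}$ be the span of $C,A_a,A_b$. Using $v\otimes w-w\otimes v=\langle v,w\rangle s$, we obtain
\begin{equation}\label{weil}
[X_v,C]=A_v,\qquad[X_v,A_w]=-\langle v,w\rangle C.
\end{equation}
Also $\fs$ kills $C$ and acts naturally on $A_V$. So $K_{-1}$ is a faithful $K_0$-module.

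By the table, $A_a$ is a sum of non-zero root vectors for $\al_1,\al_2,\al_4$. Twisting our identifications by an element of $T$, we arrange that
\[A_a=e_{1000}+e_{0100}+e_{0001}.\]
Finally, let $K_1=K_{-1}^\perp\cap\g_1$, and set
\[K=K_{-1}\oplus K_0\oplus K_1\oplus\g_2\oplus\g_3.\]

\begin{prop}\label{lagr}
$K$ is a subalgebra of dimension $26$, and $K=K^\perp$.
\end{prop}

\begin{proof}
On $\fs$ we have $\kappa=3\tr_V=0$. The trace of $X_vX_w$ is $\langle v,w\rangle+\langle w,v\rangle=0$, and the remaining pairings in $K_0$ clearly vanish. So $K$ is totally isotropic. Its dimension is $3+6+9+6+2=\frac12\dim\g$, so $K=K^\perp$.

Next we show that $K_{-1}$ is abelian. The element $C$ involves only the roots $0111$ and $1110$, so $[C,A_a]\in\kk e_{1111}$. By \eqref{weil}, this bracket commutes with $X_a$. However $[X_a,e_{1111}]\ne0$, because $X_a$ involves $f_{0011}$ and $1100$ is a root. Hence $[C,A_a]=0$. Applying $X_b$ twice gives $[A_b,A_a]=0$ and $[A_b,C]=0$.

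Consider the alternating form $\kappa([\cdot,\cdot],\cdot)$ on $K$. It can be non-zero only in degrees $(-1,-1,2)$, $(-1,0,1)$ and $(0,0,0)$. It vanishes in these because $[K_{-1},K_{-1}]=0$, $[K_0,K_{-1}]\subseteq K_{-1}$ and $[K_0,K_0]\subseteq K_0$. Thus $[K,K]\subseteq K^\perp=K$.
\end{proof}

\subsection{Identification and maximality}

\begin{lem}\label{gen}
For $\lambda\ne0$, the elements $D=-\partial_1+\lambda x_1^2\partial_2$ and $x_1x_2^2$ generate $\Er$. In particular, $\Er_{-1}+\Er_0+\Er_1$ generates $\Er$.
\end{lem}

\begin{proof}
Up to non-zero scalars, $\ad D$ acts by
\[x_1x_2^2\mapsto x_2^2\mapsto x_1^2x_2\mapsto x_1x_2\mapsto x_2\mapsto x_1^2\mapsto x_1\mapsto1.\]
So the subalgebra generated contains $\mathcal O'+[\mathcal O',\mathcal O']$, which is a non-zero ideal of $\Er$. For the last claim, note that $x_1x_2^2=-[x_2^2\partial_1,x_1^2]$.
\end{proof}

Both algebras have a second grading, which we call \emph{weight}. On $K$ it is defined by giving $a,c,b$ the weights $1,0,-1$. On $\Er$ it is defined by giving $x_1,x_2$ the weights $-1,1$.

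\begin{prop}\label{iso}
There is an isomorphism $\psi:K\to\Er$ which preserves degree and weight, with $\psi(A_a)=-\partial_1$.
\end{prop}

\begin{proof}
In $\Er$ we have $[x_1,1]=\partial_2$, $[x_2,1]=-\partial_1$ and $[x_i,\partial_j]=-\delta_{ij}$. Comparing with \eqref{weil}, we obtain an isomorphism $K_{-1}+K_0\to\Er_{-1}+\Er_0$ with
\[C\mapsto1,\quad A_a\mapsto-\partial_1,\quad A_b\mapsto\partial_2,\quad X_a\mapsto x_2,\quad X_b\mapsto x_1,\quad 1_B\mapsto x_1\partial_1+x_2\partial_2.\]
It sends $\fs$ onto the linear vector fields of divergence zero. Bracketing now maps both $K_1$ and $\Er_1$ into the first prolongation
\[\Pi=\{\phi\in\Hom(K_{-1},K_0):[\phi(y),z]=[\phi(z),y]\text{ for all }y,z\}.\]

We claim that $\dim\Pi\le9$. As $\dim\Hom(K_{-1},\fs)=9$, it suffices to show that any $\phi\in\Pi$ with values in $X_V+\kk1_B$ is zero. As operators on $K_{-1}$, write $\phi(C)=X_v+\lambda$ and $\phi(A_w)=X_{Rw}+\nu(w)$. The $A_V$-component of the condition for $(A_w,A_{w'})$ reads $\nu(w)w'=\nu(w')w$, so $\nu=0$. The pair $(C,A_w)$ then gives $v=0$ and $R=\lambda$. Returning to $(A_w,A_{w'})$, we find that $\lambda\langle w,w'\rangle$ is symmetric, so $\lambda=0$.

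The map $\Er_1\to\Pi$ is injective, since only elements of degree $-1$ commute with $\partial_1$ and $\partial_2$. The kernel of $K_1\to\Pi$ is orthogonal to $N=[\g_0,K_{-1}]$, so it is zero provided that $N=\g_{-1}$. Now $N$ contains $K_{-1}$. Applying $\fsl(V)$ to $C$ gives $V\otimes Vc\subseteq N$. The element of $\fsl(B)$ which sends $c$ to $v$ and kills $V$ takes $C$ to $sv$, so $V\otimes c^2\subseteq N$. Applying $\fsl(V)$ to the $A_v$ then gives $V\otimes S^2V\subseteq N$, as required.

Since $K_1$ and $\Er_1$ have dimension $9$, both are identified with $\Pi$. We now have a bijection between the parts of degree $-1,0,1$, which preserves weight and all brackets within these degrees.

To extend it we use the usual argument for local Lie algebras \cite{Kac68}. Let $\Gamma\subseteq K\oplus\Er$ be generated by the graph $\Gamma_{-1}+\Gamma_0+\Gamma_1$ of this bijection. By the Jacobi identity, $\Gamma$ is the sum of $\Gamma_{-1}+\Gamma_0$ and the subalgebra generated by $\Gamma_1$. It maps onto $\Er$ by Lemma \ref{gen}. The kernel of $\Gamma\to K$ is therefore an ideal of $\Er$ lying in degrees at least $2$, and so is zero. Since $\dim K=\dim\Er$, both projections are isomorphisms.
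\end{proof}

\begin{proof}[Proof of Theorem \ref{mainF4}]
The monomial $a\otimes a^2$ does not occur in $K_{-1}$, so $e_{0120}\in K_1$. Also $f\in\g_2\subseteq K$. By the table, the simple roots have weights $1,1,-2,1$. Hence $e_{0120}$ has weight $-3$ and $f$ has weight $1$.

The corresponding weight spaces of $\Er_1$ and $\Er_2$ are $\kk x_1^2\partial_2$ and $\kk x_1x_2^2$. So $\psi(e)=-\partial_1+\lambda x_1^2\partial_2$ with $\lambda\ne0$, and $\psi(f)\in\kk^*x_1x_2^2$. By Lemma \ref{gen}, $e$ and $f$ generate $K\cong\Er$.

Suppose a subalgebra $M$ properly contains $K$. Then $M^\perp$ is a proper subspace of $K^\perp=K$, and it is stable under $K$. As $K$ is simple, $M^\perp=0$ and $M=\g$.
\end{proof}

\end{document}
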